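\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\x}{\mathbf x}
\newcommand{\dd}{\mathbf d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Zero-sum games between a major player and $N$ collectively acting minor agents: the mean-field limit without a vanishing factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\hskip4mm We study the zero-sum stochastic differential game of Buckdahn, Li and Peng, in which a major player faces a team of $N$ minor agents and the payoff is given by a backward stochastic differential equation. Its mean-field limit was known when the drift of the minor agents is damped by a factor $\e_N=O(N^{-3/4})$. Under the same assumptions on the coefficients we prove convergence whenever $\e_N\to\e\in[0,1]$, and in particular for the undamped game. For $\e=0$ the values and the saddle point controls converge at the rate $N^{-1/2}+\e_N$. For $\e>0$ the limit is a new game, in which the minor agents control a translation of their distribution. If their drift coefficient is Lipschitz, the value of the undamped game converges at the rate $N^{-1/2}$ in every dimension. Examples show that these rates for the value are optimal, and that for $\e>0$ the saddle point controls need not converge.

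\section{Introduction}

This paper is concerned with the large population limit of a 2-person zero-sum game introduced by Buckdahn, Li and Peng \cite{BLP}. One player is a major one, the other is a team of $N$ minor agents, and the payoff solves a backward stochastic differential equation (BSDE). The convergence theorem of \cite{BLP} requires the drift of the minor agents to be multiplied by a rapidly vanishing factor, so that in the limit they have no influence on their own motion. We remove this restriction.

Mean-field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Models with a major player were introduced by Huang \cite{H}, and nonlinear versions were studied by Nourian and Caines \cite{NC}, Carmona and Zhu \cite{CZ}, and Cardaliaguet, Cirant and Porretta \cite{CCP}. In these works the minor agents compete with each other.

Since our minor agents cooperate, the question is closer to the convergence problem of mean-field control. For costs which are Lipschitz in the Wasserstein distance, Daudin, Delarue and Jackson \cite{DDJ} obtained algebraic rates, and Munoz \cite{M} recently proved the optimal rate, which is $N^{-1/d}$ for $d\ge3$. Daudin, Jackson and Seeger \cite{DJS} proved convergence for non-convex Hamiltonians and applied it to zero-sum games. Nearest in structure to our limit problem are particle systems steered by a common control. Bouchard and Tan \cite{BT} observed that, for constant volatilities, the law of such a population is a controlled translate of a heat flow. They obtained the rate $1/N$ for smooth data and a non-degenerate common noise. Bayraktar, Ekren, He and Zhang \cite{BEHZ} give rates which allow this noise to vanish. We use the same reduction to a translation. These results do not cover the game of \cite{BLP}. It has a major opponent and a payoff which is nonlinear in $(Y,Z)$, and its Hamiltonian is quadratic in a sum of $N$ gradients, with a coefficient that is merely continuous and may degenerate.

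More precisely, the game is the weak formulation of the system
\begin{equation}\label{intro}
\begin{aligned}
dX^0_s&=d\tilde W^0_s+\frac1N\sum_{\ell=1}^Nb_0(X^0_s,X^\ell_s,Z^0_s)u_s\,ds,\\
dX^j_s&=d\tilde W^j_s+\frac{\e_N}N\sum_{\ell=1}^Nb_1(X^0_s,X^\ell_s,Z^j_s)v^\ell_s\,ds,\qquad 1\le j\le N,\\
-dY_s&=\frac1N\sum_{\ell=1}^Nf(X^0_s,X^\ell_s,Y_s,Z^0_s,Z^\ell_s,u_s,v^\ell_s)\,ds-\sum_{j=0}^NZ^j_s\,d\tilde W^j_s,
\end{aligned}
\end{equation}
with $Y_T=\frac1N\sum_\ell\Phi(X^0_T,X^\ell_T)$. The major player maximizes $Y_0$ over $u$, and the minor agents minimize it over $(v^1,\dots,v^N)$. Theorems 4.1 and 4.2 of \cite{BLP} assume that $\e_N=O(N^{-3/4})$ and that the initial positions concentrate at one point. They state that $(Y,Z)$ and the saddle point controls converge at the rate $N^{-1/2}$, up to the dispersion of these positions. We allow any dimension and any initial distribution, and we prove the following.

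\begin{enumerate}
\item Under the assumptions of \cite{BLP} on the coefficients, $(Y,Z)$ converges whenever $\e_N\to\e\in[0,1]$. The limit of $Y$ is the value of an explicit limit game. If $b_1$ is $\alpha$-H\"older at $z=0$, the rate for $Y$ when $\e_N=1$ is $N^{-\min(\alpha,1/2)}$ (Theorem \ref{main}).
\item If $\e_N\to0$, then $(Y,Z)$ and the controls converge to the limits found in \cite{BLP} at the rate $N^{-1/2}+\e_N$, with no H\"older condition (Theorem \ref{small}).
\item These rates for $Y$ are optimal (Proposition \ref{sharp}). The limit of \cite{BLP} is valid for all coefficients if and only if $\e_N\to0$, and its rate is valid if and only if $\e_N=O(N^{-1/2})$. For $\e>0$, continuity of $b_1$ alone gives no rate, and both the convergence of the controls and the uniqueness of the limit saddle point can fail.
\end{enumerate}
As in \cite{BLP}, the volatilities are equal to the identity. For $\e>0$ our rate for $Z$ is the square root of the rate for $Y$, and we do not know whether it is optimal.

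The exponent $3/4$ in \cite{BLP} comes from an $L^2$ estimate. Such an estimate controls $\sum_j|Z^j|^2$, whereas the Hamiltonian involves $\sum_jZ^j$. For small $\e_N$ we prove instead that $|Z^j|\le C/N$, using the mirror coupling of Lindvall and Rogers \cite{LR}. For general $\e_N$ we avoid estimating the $Z^j$. We enclose $Y$ between two barriers, built from a Hamilton--Jacobi equation in dimension $2d$ with viscosity $1/N$ in the translation variable. The sampling error is absorbed by a corrector which is invariant under common translations of the agents, and which therefore does not contribute to $\sum_jZ^j$. The barriers use the exponential change of variable familiar from quadratic BSDEs \cite{K}.

Section 2 fixes the notation and recalls two facts about BSDEs. Section 3 introduces the game with $N$ minor agents. Section 4 constructs the limit game, proves the convergence theorems and shows that they are sharp. The lemmas are proved in the Appendix.

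\section{Preliminaries. Notation and backward equations}

Let $B,W^0,W^1,\dots$ be independent $d$-dimensional Brownian motions on a complete probability space $(\Omega,\mathcal F,P)$. We write $\mathbb F^N$ for the augmented filtration of $W^0,\dots,W^N$ and $\|\cdot\|_p$ for the norm of $L^p(P)$, always with $2\le p<\infty$. The constants $C,c>0$ depend only on the dimensions, on the horizon $T$ and on the constants in our assumptions. Further dependence is shown by an index. The coefficients are independent of time and all constants remain valid for shorter horizons, so we take $0$ as the initial time.

Weak convergence of probabilities on $\R^d$ is metrized by
$$\dd(\mu,\nu)=\sup\Big\{\int h\,d(\mu-\nu):\ |h|\le1,\ \mathrm{Lip}(h)\le1\Big\}.$$
Fix a probability $\nu$ on $\R^d$ and a random variable $X_*$ with law $\nu$, independent of the Brownian motions. Let $\mu_{s,m}$ be the law of $X_*+m+W^1_s$, and put $\mu_s=\mu_{s,0}$. For bounded Borel $h$, the heat semigroup $\mathsf P_s$ satisfies $D\mathsf P_sh(x)=s^{-1}E[h(x+W^1_s)W^1_s]$. Hence
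\begin{equation}\label{heat}
|D\mathsf P_sh|\le \frac{C\|h\|_\infty}{\sqrt s},\qquad \Big|\int h\,d\mu_{s,m}-\int h\,d\mu_{s,m'}\Big|\le \frac{C\|h\|_\infty|m-m'|}{\sqrt s}.
\end{equation}

We use existence, comparison and the $L^p$ estimates for Lipschitz BSDEs \cite{EPQ}, together with their usual linearization. Let $W$ be a Brownian motion and $\tau$ a stopping time with values in $[t,t']$. Suppose that $(y,z)$ is square integrable, $y_t$ is deterministic, and $-dy=\gamma\,ds-z\,dW$ on $[t,\tau]$. If $\gamma\le L|y|+\vartheta\cdot z+g$ with $\vartheta$ bounded and $g\ge0$, then
\begin{equation}\label{lin}
y_t\le e^{L(t'-t)}E^Q\Big[y_\tau^++\int_t^\tau g_s\,ds\Big],
\end{equation}
where $W-\int\vartheta\,ds$ is a $Q$-Brownian motion. The components of $W$ for which $\vartheta$ vanishes remain Brownian motions under $Q$.

Next, let $\Sigma$ be an invertible matrix and $\cL=\partial_s+\frac12\mathrm{tr}(\Sigma\Sigma^\top D^2)$. Let $h(s,x,y,p)$ be bounded, Borel, and Lipschitz in $(y,p)$, and let $G$ be bounded and Lipschitz. By (\ref{heat}) and the contraction principle, the Duhamel formulation of
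\begin{equation}\label{pde}
\cL w+h(s,x,w,Dw)=0,\qquad w(T,\cdot)=G,
\end{equation}
has a unique bounded continuous solution whose gradient is bounded, and continuous for $s<T$. If $dX=a\,ds+\Sigma\,dW$ with $a$ bounded and progressive, then
$$dw(s,X_s)=(\cL w+a\cdot Dw)\,ds+Dw\cdot\Sigma\,dW,$$
where $\cL w$ stands for $-h(s,x,w,Dw)$. For $a=0$ this is the Markovian representation of the BSDE with driver $h$, and the general case follows from Girsanov's theorem. We apply $\cL$ to smooth functions of $(s,x,w)$ according to It\^o's formula.

\section{The game with $N$ minor agents}

The controls take values in $U=\R^k$ and $V=\R^{k'}$. The coefficients $b_0$ and $b_1$ take values in $\R^{d\times k}$ and $\R^{d\times k'}$, and we put
$$g_i(x_0,x_1,z)=b_i(x_0,x_1,z)^\top z,\qquad \beta(x_0,x_1)=b_1(x_0,x_1,0).$$

\noindent{\bf Assumptions.} There are constants $\lambda>0$ and $L\ge1$ such that the following hold.

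\noindent(A1) The function $f(\xi,u,v)$, where $\xi=(x_0,x_1,y,z_0,z_1)$, is $C^1$ in $(u,v)$, $\lambda$-strongly concave in $u$ and $\lambda$-strongly convex in $v$. It is $L$-Lipschitz in $\xi$, and $D_uf,D_vf$ are $L$-Lipschitz in $(\xi,u,v)$. At $(u,v)=(0,0)$ the functions $f,D_uf,D_vf$ are bounded by $L$.

\noindent(A2) The functions $b_0,b_1$ are continuous and bounded by $L$. The functions $g_0,g_1$ are bounded by $L$ and $L$-Lipschitz.

\noindent(A3) The function $\Phi$ is bounded by $L$ and $L$-Lipschitz.

\smallskip
These assumptions are in force throughout. They are those of \cite{BLP}, except that we need neither the smallness of the mixed derivative of $f$ in $(u,v)$ nor the independence of $D_vf$ from $z_1$. We take $\e_N\in[0,1]$; any bounded sequence reduces to this case by rescaling $b_1$. For one of our rates we shall use, for some $\alpha\in(0,1]$, the condition
$$|b_1(x_0,x_1,z)-\beta(x_0,x_1)|\le L|z|^\alpha.\leqno({\rm H}_\alpha)$$
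It holds with $\alpha=1$ if $b_1$ is Lipschitz, as in the example of \cite[Remark 3.1]{BLP}. For a unit vector $e$ it gives $\beta^\top e=g_1(\cdot,\cdot,re)/r+O(r^\alpha)$. Optimizing over $r$, we see that $\beta$ is then H\"older continuous with exponent $\gamma=\alpha/(1+\alpha)$.

Fix initial positions $\bar x_0,\dots,\bar x_N$; those of the minor agents may depend on $N$. Put $\nu^N=\frac1N\sum_{\ell=1}^N\delta_{\bar x_\ell}$. As in \cite{BLP}, a Girsanov transformation turns (\ref{intro}) into $X^j_s=\bar x_j+W^j_s$ and
\begin{equation}\label{BSDE}
-dY_s=H_N(X_s,Y_s,Z_s,u_s,v_s)\,ds-\sum_{j=0}^NZ^j_s\,dW^j_s,\qquad Y_T=\frac1N\sum_{\ell=1}^N\Phi(X^0_T,X^\ell_T),
\end{equation}
where
$$H_N=\frac1N\sum_{\ell=1}^N\big\{f(x_0,x_\ell,y,z_0,z_\ell,u,v_\ell)+g_0(x_0,x_\ell,z_0)\cdot u+p^N_\ell\cdot v_\ell\big\},\qquad p^N_\ell=\e_N\sum_{i=1}^Ng_1(x_0,x_\ell,z_i).$$
Admissible controls are bounded and $\mathbb F^N$-progressive, and $Y^{u,v}$ denotes the solution of (\ref{BSDE}). Comparison with deterministic functions gives
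\begin{equation}\label{C0}
Y^{0,v}\ge-C_0,\qquad Y^{u,0}\le C_0,\qquad C_0:=L+T(L+L^2/2\lambda).
\end{equation}
These bounds also hold from any stopping time after which $u$, respectively $v$, vanishes.

All our Hamiltonians are values of the following static game.

\begin{lemma}\label{static}
Let $\xi,g,p$ be measurable functions on a probability space $(I,\mu)$, with $|g|\le L$ and $p$ bounded. Let $\|\cdot\|$ be the norm of $L^2(\mu)$ and $\Pi=\|p\|$. Then
$$J(u,v)=\int_I\{f(\xi,u,v)+g\cdot u+p\cdot v\}\,d\mu$$
has a unique saddle point $(\hat u,\hat v)\in U\times L^2(\mu;V)$, and $\hat v$ is the pointwise minimizer of the integrand at $u=\hat u$. Moreover:

{\rm i)} $|u-\hat u|+\|v-\hat v\|\le C(|D_uJ(u,v)|+\|D_vJ(u,v)\|)$ for all $(u,v)$.

{\rm ii)} The best response to $u$ is bounded pointwise by $C(1+|u|+|p|)$, and the best response to $v$ is bounded by $C(1+\|v\|)$. Also $|\hat u|+\|\hat v\|\le C(1+\Pi)$.

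{\rm iii)} $J(\hat u,\hat v)-\int p\cdot\hat v\,d\mu\ge c\Pi^2-C$.
\end{lemma}

In particular $H_N$ has a unique saddle point in $(u,v)$. Since $|p^N_\ell|\le LN$, its saddle value $\ol H_N$ is bounded and Lipschitz for each fixed $N$. Let $(\ol Y^N,\ol Z^{0,N},\dots,\ol Z^{N,N})$ solve (\ref{BSDE}) with driver $\ol H_N$, and let $(\ol u^N,\ol v^N)$ be the saddle point of $H_N$ along this solution. By comparison, as in \cite[Proposition 3.2]{BLP},
\begin{equation}\label{saddle}
Y^{u,\ol v^N}_s\le\ol Y^N_s\le Y_s^{\ol u^N,v}\quad\mbox{for all admissible }u,v.
\end{equation}
By (\ref{pde}) we have $\ol Y^N_s=w^N(s,X_s)$ and $\ol Z^{j,N}_s=D_{x_j}w^N(s,X_s)$, where $w^N$ is the value function of the game. It is bounded by $C_0$.

\begin{lemma}\label{grad}
There is $\e_*>0$, independent of $N$, such that $|D_{x_j}w^N|\le C/N$ for $1\le j\le N$ whenever $\e_N\le\e_*$.
\end{lemma}

Both lemmas are proved in Appendix 1.

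\section{The limit game}
\subsection{The limit game and its value}

Fix $\e\in[0,1]$ and put
$$F(x_0,x_1,y,z,u,v)=f(x_0,x_1,y,z,0,u,v)+g_0(x_0,x_1,z)\cdot u.$$
The limit game is played in the filtration of $(W^0,B)$, where $B$ is a public random signal and $X^0=\bar x_0+W^0$. A control of the minor agents is a bounded progressive random field $v_s(x_1)$, the action of an agent located at $x_1$. Their distribution at time $s$ is $\mu_{s,m_s}$, where
\begin{equation}\label{ode}
\dot m_s=\e\int\beta(X^0_s,x_1)v_s(x_1)\,\mu_{s,m_s}(dx_1),\qquad m_0=0.
\end{equation}
By (\ref{heat}) this equation has a unique solution. A control $u$ of the major player is a bounded, Borel, non-anticipating functional of the paths of $(W^0,B,m)$. The payoff is $\mathcal J(u,v)=Y_0$, where
\begin{equation}\label{limBSDE}
\begin{aligned}
-dY_s&=\int F(X^0_s,x_1,Y_s,Z_s,u_s,v_s(x_1))\,\mu_{s,m_s}(dx_1)\,ds-Z_s\,dW^0_s-Z'_s\,dB_s,\\
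Y_T&=G(X^0_T,m_T),\qquad G(x_0,m):=\int\Phi(x_0,x_1)\,\mu_{T,m}(dx_1).
\end{aligned}
\end{equation}
The bounds (\ref{C0}) hold for this equation too. The game with initial data $(t,x_0,\nu)$ is defined by a time shift.

The corresponding Hamiltonian is
\begin{align*}
\cH(x_0,\mu,y,z,q)&=\max_{u\in U}\int\phi\big(x_0,x_1,y,z,u,\beta(x_0,x_1)^\top q\big)\,\mu(dx_1),\\
\phi(x_0,x_1,y,z,u,p)&=\min_{v\in V}\{F(x_0,x_1,y,z,u,v)+p\cdot v\}.
\end{align*}
It is the value of a static game as in Lemma \ref{static}, whose saddle point we denote by $(\hat u,\hat v(\cdot))$. For $\x=(x_0,m)\in\R^{2d}$ we put $H(s,\x,y,z,q)=\cH(x_0,\mu_{s,m},y,z,q)$. At the same arguments we define
$$a=\int\beta(x_0,\cdot)\hat v\,d\mu_{s,m},\qquad \Pi=\|\beta(x_0,\cdot)^\top q\|_{L^2(\mu_{s,m})},$$
$$\rho(s,\x)=s^{-1/2}\big\|\beta(x_0,X_*+m+W^1_s)-\beta(x_0,X_*+m+W^2_s)\big\|_4 .$$

\begin{lemma}\label{ham}
We have $|H|\le C(1+|q|^2)$, $|a|\le C(1+\Pi)$ and, for $s>0$,
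\begin{gather}
H-a\cdot q\ge c\Pi^2-C,\label{H1}\\
H(s,\x,y',z',q')\le H(s,\x,y,z,q)+L|y'-y|+C(1+\Pi)|z'-z|+a\cdot(q'-q),\label{H2}\\
|D_mH|\le C(1+\Pi)(1+\rho(s,\x)|q|).\label{H3}
\end{gather}
\end{lemma}

The proof is in Appendix 2. For $\sigma\in(0,1]$ and $\eta>0$ we put
$$\cL=\partial_s+\tfrac12\Delta_{x_0}+\tfrac{\sigma^2}2\Delta_m,\qquad \psi(\x)=(1+|x_0-\bar x_0|^2+|m|^2)^{1/2},\qquad \cO=\{\psi<2C_0/\eta\}.$$
The next lemma, proved in Appendix 3, supplies our barriers. Its main point is that their gradients are bounded uniformly in $\sigma$.

\begin{lemma}\label{barrier}
There is $\eta_0\in(0,1]$ with the following property. For each $\eta\le\eta_0$ there is $\Gamma<\infty$ such that, for every $\sigma\in(0,1]$, there are continuous functions $w^+,w^-$ on $[0,T]\times\ol\cO$ which satisfy the It\^o formula of Section 2 and

{\rm i)} $|w^\pm|+|Dw^\pm|\le\Gamma$ and $0\le w^+-w^-\le C\eta\psi$;

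{\rm ii)} $\pm\big(\cL w^\pm+H(s,\x,w^\pm,D_{x_0}w^\pm,\e D_mw^\pm)\big)\le-\eta\psi$;

{\rm iii)} $\pm(w^\pm(T,\cdot)-G)\ge\eta\psi$, and $\pm w^\pm\ge C_0$ on $[0,T]\times\partial\cO$.

\noindent In general $\Gamma$ depends on $\eta,\nu,\bar x_0$ and $\beta$. Under $({\rm H}_\alpha)$ one can take $\Gamma\le C$.
\end{lemma}

We abbreviate $\Theta^\pm=(w^\pm,z^\pm,q^\pm):=(w^\pm,D_{x_0}w^\pm,\e D_mw^\pm)$.

\begin{proposition}\label{value}
The limit game has a value $\cV^\e(t,x_0,\nu)=\sup_u\inf_v\mathcal J=\inf_v\sup_u\mathcal J$, which is bounded by $C_0$. If $(x_0,0)\in\ol\cO$, then
\begin{equation}\label{sand}
w^-(t,x_0,0)-C_\Gamma\sigma\le\cV^\e(t,x_0,\mu_t)\le w^+(t,x_0,0)+C_\Gamma\sigma .
\end{equation}
\end{proposition}

\begin{proof}
We take $t=0$ and $x_0=\bar x_0$. The other cases are identical, since the distributions reached from $(t,\mu_t)$ are again the $\mu_{s,m}$. In each step $\tau$ is the minimum of $T$ and the exit time from $\cO$ of the process $\Xi$ defined there.

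\underline{Step 1}. Let $\Xi_s=(X^0_s,m_s+\sigma B_s)$. Before $\tau$ the major player uses the maximizer $\hat u$ for $H(s,\Xi_s,\Theta^-)$, and afterwards he plays $0$. Let $v$ be arbitrary. By Lemma \ref{barrier} ii), (\ref{heat}) and the definition of $\phi$, the negative of the drift of $w^-(s,\Xi_s)$ is at most
$$H(s,\Xi_s,\Theta^-)-q^-\cdot\int\beta v_s\,d\mu_{s,m_s}\le\int F(X^0_s,\cdot,w^-,z^-,\hat u,v_s)\,d\mu_{s,m_s}+\frac{C_\Gamma\sigma|B_s|}{\sqrt s}.$$
By Lemma \ref{barrier} iii) and (\ref{C0}), we have $w^-(\tau,\Xi_\tau)\le Y_\tau+L\sigma\sup|B|$. We apply (\ref{lin}) to $w^-(s,\Xi_s)-Y_s$. The driver in (\ref{limBSDE}) does not involve $Z'$, so $B$ is a $Q$-Brownian motion. Hence $\mathcal J(\hat u,v)\ge w^-(0,\bar x_0,0)-C_\Gamma\sigma$, with a constant independent of $v$.

\underline{Step 2}. Let $\Xi=(X^0,M)$, where $M_0=0$ and
$$dM_s=\e\,a(s,\Xi_s,\Theta^+)1_\cO(\Xi_s)\,ds+\sigma\,dB_s.$$
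An SDE with bounded Borel drift and constant invertible diffusion matrix has a unique strong solution \cite{V}. Before $\tau$ the minor agents use the field $\hat v$ for $H(s,\Xi_s,\Theta^+)$, and afterwards they play $0$. By (\ref{ode}), (\ref{heat}) and Gronwall's lemma, $|m_s-M_s|\le C_\Gamma\sigma\sup|B|$ for $s\le\tau$. The negative of the drift of $w^+(s,\Xi_s)$ is at least
$$H-a\cdot q^+=\max_u\int F(X^0_s,\cdot,w^+,z^+,u,\hat v)\,d\mu_{s,M_s}.$$
The maximizer is bounded by $C_\Gamma$, for this measure and for $\mu_{s,m_s}$. Replacing $\mu_{s,M_s}$ by $\mu_{s,m_s}$ therefore changes the maximum by at most $C_\Gamma\sigma\sup|B|/\sqrt s$. As in Step 1, we obtain $\mathcal J(u,\hat v)\le w^+(0,\bar x_0,0)+C_\Gamma\sigma$ for all $u$.

Thus the upper and lower values both satisfy (\ref{sand}), and they differ by at most $C\eta+2C_\Gamma\sigma$. We let $\sigma\to0$ and then $\eta\to0$. The bound on the value follows from (\ref{C0}).
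\end{proof}

By (\ref{sand}), the function $(t,x_0)\mapsto\cV^\e(t,x_0,\mu_t)$ is a locally uniform limit of continuous functions. So the process
$$\ol Y^\e_s:=\cV^\e(s,X^0_s,\mu_s)$$
is continuous. For $\e=0$ we have $m\equiv0$, and by the comparison theorem this process is the solution $\ol Y$ of
\begin{equation}\label{old}
-d\ol Y_s=\cH(X^0_s,\mu_s,\ol Y_s,\ol Z_s,0)\,ds-\ol Z_s\,dW^0_s,\qquad \ol Y_T=G(X^0_T,0).
\end{equation}
When $\nu$ is a Dirac mass, (\ref{old}) is the limit BSDE of \cite{BLP}.

\subsection{Convergence for an arbitrary factor}

Our main result is the following.

\begin{theorem}\label{main}
Let $\e_N,\e\in[0,1]$. The process $\ol Y^\e$ is a semimartingale, with martingale part of the form $\int\ol Z^\e dW^0$. Put
$$D_{N,p}=\Big\|\sup_{s\le T}|\ol Y^N_s-\ol Y^\e_s|\Big\|_p+\Big\|\int_0^T\Big(|\ol Z^{0,N}_s-\ol Z^\e_s|^2+\sum_{\ell=1}^N|\ol Z^{\ell,N}_s|^2\Big)ds\Big\|_p .$$

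{\rm i)} If $\e_N\to\e$ and $\nu^N\to\nu$ weakly, then $D_{N,p}\to0$ for every $p$.

{\rm ii)} If $({\rm H}_\alpha)$ holds, then $D_{N,p}\le C_p\,r_N$ for all $N\ge1$, where
$$r_N=N^{-1/2}+\e_NN^{-\alpha}+|\e_N-\e|+\dd(\nu^N,\nu).$$
\end{theorem}

Taking $\nu=\nu^N$ and an arbitrary initial time, we obtain a uniform estimate.

\begin{corollary}
Let $\e_N=1$ and assume $({\rm H}_\alpha)$. Then, for all $N$, $t$ and $x=(x_0,\dots,x_N)$,
$$\Big|w^N(t,x)-\cV^1\Big(t,x_0,\frac1N\sum_{\ell=1}^N\delta_{x_\ell}\Big)\Big|\le CN^{-\min(\alpha,1/2)} .$$
\end{corollary}

The proof of the theorem needs one more lemma. From now on $\sigma=N^{-1/2}$ and
$$M_s=\frac1N\sum_{\ell=1}^NW^\ell_s,\qquad \Xi_s=(X^0_s,M_s),\qquad \tilde X^\ell_s=X^\ell_s-M_s,\qquad \nu^N_s=\frac1N\sum_{\ell=1}^N\delta_{X^\ell_s}.$$
Note that $M/\sigma$ is a Brownian motion independent of $W^0$.

\begin{lemma}\label{corr}
Let $\eta$ and $\Gamma$ be as in Lemma \ref{barrier}. Let $\delta\ge0$, and let $\zeta\ge0$ be a $1$-Lipschitz function with $\int\zeta\,d\nu^N\le1$. There are adapted processes $\cE,R\ge0$ with the following properties.

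{\rm i)} For $|y|,|z|,|q|\le\Gamma$,
\begin{align*}
|\cH(X^0_s,\nu^N_s,y,z,q)-H(s,\Xi_s,y,z,q)|&\le\cE_s+\eta\psi(\Xi_s),\\
\Big|\int\Phi(X^0_T,\cdot)\,d\nu^N_T-G(\Xi_T)\Big|&\le R_T+\eta\psi(\Xi_T).
\end{align*}

{\rm ii)} We have
$$-dR_s=\Big(LR_s+\cE_s+\delta+\frac\eta N\sum_{\ell=1}^N\zeta(\tilde X^\ell_s)\Big)ds-\sum_{i=1}^NR^i_s\,dW^i_s,$$
with $\sum_iR^i_s=0$ and $|R^i_s|\le C_\Gamma/N$. This constant does not depend on $\delta$ or $\zeta$.

{\rm iii)} $\|\sup_sR_s\|_p\le C_p(\delta+\eta)+o_N$. Here $o_N\to0$ if $\eta$ is fixed and $\nu^N\to\nu$ weakly. Under $({\rm H}_\alpha)$ and with $\eta=\eta_0N^{-1/2}$, we have $o_N\le C_p(N^{-1/2}+\dd(\nu^N,\nu))$.
\end{lemma}

This lemma is proved in Appendix 4.

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Step 1}: comparison. Let $\tau$ be the minimum of $T$ and the exit time of $\Xi$ from $\cO$. On $[0,\tau]$ put $\hat Y^\pm_s=w^\pm(s,\Xi_s)\pm R_s$. The integrands of the martingale part of this process are
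$$\hat Z^{\pm,0}=z^\pm,\qquad \hat Z^{\pm,i}=\tfrac1ND_mw^\pm\pm R^i,\quad 1\le i\le N.$$
For $i\ge1$ we have $|\hat Z^{\pm,i}|\le C_\Gamma/N$, and these integrands sum to $D_mw^\pm$. Therefore, evaluating $p^N_\ell$ at $(X_s,\hat Z^\pm_s)$,
$$|p^N_\ell-\beta(X^0_s,X^\ell_s)^\top q^\pm|\le C_\Gamma(|\e_N-\e|+\e_N\omega^\ell_s),\qquad \omega^\ell_s:=\sup_{|z|\le C_\Gamma/N}|b_1(X^0_s,X^\ell_s,z)-\beta(X^0_s,X^\ell_s)|.$$

Before $\tau$, let $\hat v_s^\ell=\hat v(X^\ell_s)$ be given by the saddle point for $\cH(X^0_s,\nu^N_s,\Theta^+)$, and let $\hat u_s$ be given by the saddle point for $\cH(X^0_s,\nu^N_s,\Theta^-)$. After $\tau$ both controls are $0$. They are bounded by $C_\Gamma$. Recall that $f$ is $L$-Lipschitz in $\xi$, and note that $\phi$ is locally Lipschitz in $p$ by Lemma \ref{static} ii). For all $u$ and $v$ we get
\begin{align*}
H_N(X_s,\hat Y^+_s,\hat Z^+_s,u,\hat v_s)&\le\cH(X^0_s,\nu^N_s,\Theta^+)+LR_s+\Delta_s,\\
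H_N(X_s,\hat Y^-_s,\hat Z^-_s,\hat u_s,v)&\ge\cH(X^0_s,\nu^N_s,\Theta^-)-LR_s-\Delta_s,
\end{align*}
where
$$\Delta_s=C_\Gamma\Big(\frac1N+|\e_N-\e|+\frac{\e_N}N\sum_{\ell=1}^N\omega^\ell_s\Big).$$
Suppose that $\delta$ and $\zeta$ have been chosen so that
\begin{equation}\label{choice}
\Delta_s\le\delta+\frac\eta N\sum_{\ell=1}^N\zeta(\tilde X^\ell_s)\qquad\mbox{for }s<\tau .
\end{equation}
Then, by Lemmas \ref{barrier} ii) and \ref{corr} i), ii), the process $\hat Y^+$ is a supersolution of (\ref{BSDE}) on $[0,\tau]$ for the controls $(u,\hat v)$, and $\hat Y^-$ is a subsolution for $(\hat u,v)$. The values at $\tau$ are correctly ordered by Lemma \ref{barrier} iii), combined with (\ref{C0}) if $\tau<T$ and with Lemma \ref{corr} i) if $\tau=T$. Hence, for all admissible $u,v$,
\begin{equation}\label{approx}
Y^{u,\hat v}_s\le\hat Y^+_s,\qquad Y^{\hat u,v}_s\ge\hat Y^-_s,\qquad s\le\tau.
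\end{equation}
By (\ref{saddle}) it follows that $\hat Y^-\le\ol Y^N\le\hat Y^+$ on $[0,\tau]$. Together with (\ref{sand}) and Lemma \ref{barrier} i), this gives
$$|\ol Y^N_s-\ol Y^\e_s|\le C\eta\psi(\Xi_s)+R_s+C_\Gamma(\sigma+|M_s|),\qquad s\le\tau.$$
For $s>\tau$ we use $|\ol Y^N_s-\ol Y^\e_s|\le2C_0=\eta\psi(\Xi_\tau)$. Therefore
\begin{equation}\label{Yest}
\Big\|\sup_s|\ol Y^N_s-\ol Y^\e_s|\Big\|_p\le C_p(\eta+\delta)+o_N+C_{\Gamma,p}N^{-1/2}.
\end{equation}

\underline{Step 2}: choice of the parameters. In case ii) we take $\eta=\eta_0N^{-1/2}$, $\zeta=0$ and $\delta=Cr_N$. Since $\Gamma\le C$ and $\omega^\ell_s\le CN^{-\alpha}$, condition (\ref{choice}) holds. The right-hand side of (\ref{Yest}) is then at most $C_pr_N$.

In case i) we fix $\eta$ and take $\delta=\eta$. By tightness there are $\varrho_n\ge2^n$ with $\nu^N(|x|>\varrho_n)\le2^{-n}$ for all $N$. The function
$$\zeta(x)=\sum_{n\ge1}\min\{1,(|x|/\varrho_n-1)^+\}$$
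is admissible in Lemma \ref{corr} and tends to infinity as $|x|\to\infty$. Let $s<\tau$. For each $\ell$, either $\eta\zeta(\tilde X^\ell_s)\ge2LC_\Gamma\ge C_\Gamma\omega^\ell_s$, or $(X^0_s,X^\ell_s)$ lies in a fixed compact set. On this set $\omega^\ell_s\to0$ uniformly, by the continuity of $b_1$. So (\ref{choice}) holds for large $N$, and the upper limit of (\ref{Yest}) is at most $C_p\eta$. Finally we let $\eta\to0$.

\underline{Step 3}: the martingale parts. Choosing $v=0$ in $H_N$ shows that $\ol H_N\le C_1$, with $C_1$ independent of $N$. Thus $\ol Y^N_s+C_1s$ is a submartingale, bounded uniformly in $N$. Every $\nu$ is a weak limit of empirical measures, so by Step 2 the process $\ol Y^\e_s+C_1s$ is a bounded continuous submartingale too. It is adapted to the filtration of $W^0$. The Doob--Meyer decomposition and the martingale representation theorem now give $\ol Z^\e$.

The increasing parts $A^N$ and $A$ of these bounded submartingales satisfy $\|A^N_T+A_T\|_p\le C_p$. Put $y=\ol Y^N-\ol Y^\e$. As in \cite{BP}, It\^o's formula for $y^2$ and the Burkholder--Davis--Gundy inequality yield
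$$\|\langle y\rangle_T\|_p\le C_p\big\|\sup|y|\big\|_{2p}\Big(\big\|\sup|y|\big\|_{2p}+\|A^N_T+A_T\|_{2p}\Big)\le C_p\big\|\sup|y|\big\|_{2p}.$$
The left-hand side is the second term of $D_{N,p}$.
\end{proof}

\begin{remark}\rm
Under $({\rm H}_\alpha)$, (\ref{approx}) shows that $(\hat u,\hat v)$ is a $Cr_N$-saddle point of the game with $N$ minor agents. These controls are computed from one equation in dimension $2d$ and a static game, without solving (\ref{BSDE}).
\end{remark}

\subsection{Convergence of the controls for a vanishing factor}

Let $(\ol Y,\ol Z)$ solve (\ref{old}), and let $(\ol u_s,\ol v_s(\cdot))$ be the saddle point for $\cH(X^0_s,\mu_s,\ol Y_s,\ol Z_s,0)$. The next theorem does not use $({\rm H}_\alpha)$.

\begin{theorem}\label{small}
If $\e_N\le\e_*$, then $\sum_{\ell=1}^N|\ol Z^{\ell,N}_s|^2\le C/N$, and for $1\le j\le N$,
\begin{multline*}
\Big\|\sup_s|\ol Y^N_s-\ol Y_s|\Big\|_p+\Big\|\Big(\int_0^T\big(|\ol Z^{0,N}_s-\ol Z_s|^2+|\ol u^N_s-\ol u_s|^2+|\ol v^{j,N}_s-\ol v_s(X^j_s)|^2\big)ds\Big)^{1/2}\Big\|_p\\
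\le C_p\big(N^{-1/2}+\e_N+\dd(\nu^N,\nu)\big).
\end{multline*}
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{grad}. That lemma also gives $|p^N_\ell|\le C\e_N$ along the solution, so all the controls involved are bounded by $C$. By (A1), the function $\ol v_s(\cdot)$ is $C$-Lipschitz.

Let $h$ be one of the functions
$$x_1\mapsto F(X^0_s,x_1,\ol Y_s,\ol Z_s,\ol u_s,\ol v_s(x_1)),\qquad x_1\mapsto D_uF(X^0_s,x_1,\ol Y_s,\ol Z_s,\ol u_s,\ol v_s(x_1)).$$
Their integrals against $\mu_s$ are the driver of (\ref{old}) and $0$, respectively. Both functions are bounded and Lipschitz, and they depend on $W^0$ only. Conditioning on $W^0$ and using the Marcinkiewicz--Zygmund inequality, we obtain
$$\Big\|\int h\,d(\nu^N_s-\mu_s)\Big\|_p\le C_p\big(N^{-1/2}+\dd(\nu^N,\nu)\big).$$
The same bound holds for $h=\Phi(X^0_T,\cdot)$ at $s=T$. Let $\epsilon_s$ be the sum of the two errors $|\int h\,d(\nu^N_s-\mu_s)|$, and put
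$$\Upsilon_s=|\ol Y^N_s-\ol Y_s|+|\ol Z^{0,N}_s-\ol Z_s|+N^{-1}+\e_N+\epsilon_s .$$

We apply Lemma \ref{static} i) to $H_N$ at the point $(\ol u_s,(\ol v_s(X^\ell_s))_\ell)$, where the gradients are bounded by $C\Upsilon_s$. This gives $|\ol u^N_s-\ol u_s|\le C\Upsilon_s$. Strong convexity in $v$ then gives $|\ol v^{j,N}_s-\ol v_s(X^j_s)|\le C\Upsilon_s$ for each $j$. Consequently the drivers of the equations for $\ol Y^N$ and $\ol Y$ differ by at most $C\Upsilon_s$. The $L^p$ estimate for BSDEs, whose constant does not depend on the number of Brownian motions, completes the proof.
\end{proof}

\begin{remark}\rm
Since $\dd(\nu^N,\delta_{x_*})^2\le\frac1N\sum_\ell|\bar x_\ell-x_*|^2$, we recover the rate of \cite{BLP} for all $\e_N=O(N^{-1/2})$. In \cite{BLP} the bound on $\ol Y^N_s-\ol Y_s$ is written pathwise. For $s>0$ it has to be read in $L^p$, since at $s=T$ it concerns the deviation of an empirical mean. We also evaluate the limit control of agent $j$ at his own position, which avoids an additional term $|\bar x_j-x_*|$.
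\end{remark}

\subsection{Optimality of the results}

\begin{proposition}\label{sharp}
Let $d=k=k'=1$ and $T=1$. Let all initial positions be $0$, let $\nu=\delta_0$, and write $\cV^\e=\cV^\e(0,0,\nu)$. Each of the following occurs for some coefficients satisfying the assumptions of \cite{BLP}.

{\rm i)} $\ol Y^N_0\le\cV^0-\e_N/2$ for all $N$ and all $\e_N$.

{\rm ii)} $\ol Y^N_0\le\cV^\e-cN^{-1/2}$ for large $N$ and all $\e_N,\e$.

{\rm iii)} $\ol Y^N_0\le\cV^\e-c\,\e_N\omega(1/N)$ for large $N$ and all $\e_N,\e$. Here $\omega$ is any prescribed bounded concave modulus of continuity, and $({\rm H}_\alpha)$ holds if $\omega(r)=\min(r^\alpha,1)$.

{\rm iv)} For a prescribed $\e\in(0,1]$ and $\e_N=\e$, the limit game has two saddle points, and no subsequence of $\ol v^{1,N}$ converges in $L^2(ds\otimes P)$.

\noindent In {\rm i)}, {\rm ii)} and {\rm iv)} the coefficient $b_1$ is Lipschitz.
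\end{proposition}

\begin{proof}
We take $b_0=0$ and, except in iii), $b_1=b_*(z):=\min(1,1/|z|)$. In all cases $f$ depends on $u$ only through the term $-u^2/2$. Therefore $\ol Y^N_0\le Y_0^{0,v}$ for every $v$.

i) Let $f=\frac12(v+1)^2-\frac12u^2$ and $\Phi=\sin x_1$, so that $\cV^0=0$. For $u=0$ and $v^\ell=-1$ the solution of (\ref{BSDE}) is
$$Y_s=\frac{e^{-(1-s)/2}}N\sum_{\ell=1}^N\sin\big(W^\ell_s-\e_N(1-s)\big).$$
Hence $\ol Y^N_0\le-e^{-1/2}\sin\e_N\le-\e_N/2$.

ii) Let $f=\frac12v^2-\frac12u^2-\min(y^-,1)$ and $\Phi=e^{-1/2}-\cos x_1$. Then $G=e^{-1/2}(1-\cos m)\ge0$. By comparison, $\mathcal J(u,0)\le0\le\mathcal J(0,v)$, so $\cV^\e=0$. In the game with $N$ agents,
$$Y^{0,0}_s\le S_s:=\frac1N\sum_{\ell=1}^N\big(e^{-1/2}-e^{-(1-s)/2}\cos W^\ell_s\big).$$
The summands are centered, i.i.d.\ and larger than $-1$. Thus $Y^{0,0}_0\le-E\int_0^1S_s^-\,ds$. We conclude by the central limit theorem and Fatou's lemma.

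iii) Take $f$ and $\Phi$ as in i), and $b_1=\mathrm{sgn}(z)\omega(|z|)b_*(z)$. The function $g_1$ is nonnegative and bounded, and it is Lipschitz because $r\omega'(r)\le\omega(r)$. Since $\beta=0$, we have $\cV^\e=0$. For $u=0$ and $v^\ell=-1$, the solution of (\ref{BSDE}) is the average of $N$ independent copies of the solution of
$$-dy_s=-\e_NNg_1(z_s/N)\,ds-z_s\,dW^1_s,\qquad y_1=\sin W^1_1 .$$
These drivers are uniformly Lipschitz and tend to $0$ pointwise. Hence $z_s\to e^{-(1-s)/2}\cos W^1_s$ in $L^2(ds\otimes P)$, and the measure of the set $\{\frac12\le|z|\le2\}$ is bounded below for large $N$. On this set $Ng_1(z/N)\ge\omega(1/N)/4$. It remains to note that $y_0=-\e_NE\int_0^1Ng_1(z_s/N)\,ds$.

iv) Let $f=\frac12v^2-\frac12u^2$ and $\Phi=A\cos x_1$, with $A\e^2>e^{1/2}$. By Jensen's inequality,
$$\cV^\e=\min_{r\in\R}\big\{r^2/2+Ae^{-1/2}\cos(\e r)\big\}<Ae^{-1/2}.$$
The minimum is attained at two points $\pm r_*\ne0$, and both $(0,r_*)$ and $(0,-r_*)$ are saddle points.

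In the game with $N$ agents, all agents use the same control $v^N=-\e\sum_ig_1(\ol Z^{i,N})$, and $\ol H_N=-(v^N)^2/2$. By Theorem \ref{main},
$$E\int_0^1(v^N_s)^2ds=2\big(Ae^{-1/2}-\ol Y^N_0\big)\longrightarrow2\big(Ae^{-1/2}-\cV^\e\big)>0 .$$
By uniqueness for (\ref{pde}), $v^N_s$ is a symmetric and odd function of $(W^1_s,\dots,W^N_s)$. An $L^2$ limit point would thus be a centered function of $(W^j)_{j\ge1}$, invariant under finite permutations. It would vanish by the Hewitt--Savage law, which contradicts the last display.
\end{proof}

\section{Appendix}
\subsection{Appendix 1}

\begin{proof}[Proof of Lemma \ref{static}]
Write the inequalities of strong concavity and strong convexity at $(u,v)$ and at $(u',v')$, and add them. This shows that $(-D_uJ,D_vJ)$ is $\lambda$-strongly monotone on $U\times L^2(\mu;V)$. This map is also Lipschitz, so it has a unique zero, and i) follows.

The bounds on the best responses follow from strong convexity and concavity. The bound on $(\hat u,\hat v)$ is i) at $(0,0)$.

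For iii), the inequality $J(\hat u,\hat v)\ge J(0,\hat v)$ shows that the left-hand side is at least $\frac\lambda4\|\hat v\|^2-C$. Moreover, $p=-D_vf(\xi,\hat u,\hat v)$ and $|\hat u|\le C(1+\|\hat v\|)$. Hence $\Pi\le C(1+\|\hat v\|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{grad}]
Put $\Lambda(s)=N\max_{j\ge1}\sup_x|D_{x_j}w^N(s,x)|$. This function is bounded for each fixed $N$.

At time $t$, start two Brownian motions $X,X'$ from points which differ only in the $j$-th component, by a vector $h$. The other components of $X$ and $X'$ coincide. The process $X'^j$ is the mirror image of $X^j$ until their meeting time $\tau$, and equals $X^j$ afterwards. Their distance is a one-dimensional Brownian motion of variance $4$ absorbed at $0$. Hence
$$E|X'^j_s-X^j_s|=|h|,\qquad P(\tau>s)\le|h|/\sqrt{s-t}.$$

We compare the drivers of $w^N(s,X'_s)$ and $w^N(s,X_s)$. The differences in $y$ and in the $z_i$ with $i\ne j$ are linearized as in (\ref{lin}), which leaves the law of $W^j$ unchanged. It remains to change $(x_j,z_j)$. Here $|z_i|\le\Lambda/N$ for all $i\ge1$, so $|p^N_\ell|\le L\e_N\Lambda$, and the saddle controls are bounded by $C(1+\e_N\Lambda)$. The change of $p^N_j$ is at most $2L\e_N\Lambda$, and that of any other $p^N_\ell$ is at most $2L\e_N\Lambda/N$. So $\ol H_N$ changes by at most
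$$\frac CN\Big\{(1+\Lambda)|X'^j_s-X^j_s|+(\Lambda+\e_N^2\Lambda^2)1_{\{s<\tau\}}\Big\}.$$
By (\ref{lin}) there is a constant $C_2$, independent of $N$, such that
$$\Lambda(t)\le C_2+C_2\int_t^T\frac{\Lambda(s)+\e_N^2\Lambda(s)^2}{\sqrt{s-t}}\,ds .$$

Choose $\kappa$ with $C_2\int_0^\infty r^{-1/2}e^{-\kappa r}dr\le\frac14$, and then $\e_*\le1$ with $4C_2e^{\kappa T}\e_*^2\le1$. Suppose that $\Lambda(s)\le4C_2e^{\kappa(T-s)}$ for $t'<s<T$, which is vacuous for $t'=T$. Since $\Lambda$ is bounded, there is $\delta_N>0$, independent of $t'$, such that the interval $[t,t']$ contributes at most $C_2$ to the right-hand side whenever $t'-\delta_N\le t\le t'$. For such $t$,
$$\Lambda(t)\le2C_2+2C_2e^{\kappa(T-t)}\le4C_2e^{\kappa(T-t)}.$$
A backward induction completes the proof.
\end{proof}

\subsection{Appendix 2}

\begin{proof}[Proof of Lemma \ref{ham}]
The first two bounds and (\ref{H1}) follow from Lemma \ref{static}.

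For (\ref{H2}), use the minimizer $\hat v$ belonging to $(y,z,q)$ in the static game at $(y',z',q')$. The best response $u$ to $\hat v$ satisfies $|u|\le C(1+\Pi)$, and $F$ is $L$-Lipschitz in $y$ and $L(1+|u|)$-Lipschitz in $z$.

For (\ref{H3}), put $h(x_1)=\phi(x_0,x_1,y,z,\hat u,\beta(x_0,x_1)^\top q)$. Omitting $x_0$, we get from Lemma \ref{static} ii) that
$$|h(x)-h(x')|\le C(1+\Pi)|x-x'|+C|\beta(x)-\beta(x')|\,|q|\,\big(1+\Pi+|\beta(x)^\top q|+|\beta(x')^\top q|\big).$$
The maximizer $\hat u$ is unique. So the envelope theorem and the Gaussian formula of Section 2 give
$$D_mH=s^{-1}E\big[\big(h(X_*+m+W^1_s)-h(X_*+m+W^2_s)\big)W^1_s\big].$$
H\"older's inequality with exponents $4,2,4$ now yields (\ref{H3}).
\end{proof}

\subsection{Appendix 3}

\begin{proof}[Proof of Lemma \ref{barrier}]
\underline{Step 1}: an auxiliary equation. Take a smooth compactly supported $\chi:\R^{2d}\to[0,1]$ with $\chi=1$ on $\cO$ and $|D\chi|\le1$. Put
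$$\tilde H(s,\x,y,z,p)=H(s,\x,y,z,\e\chi(\x)p),\qquad \bar\rho(s)=1+\sup_{\x\in\mathrm{supp}\,\chi}\rho(s,\x).$$
We always have $\bar\rho(s)\le Cs^{-1/2}$. Since $\beta$ is bounded and continuous, dominated convergence gives $\sqrt s\,\bar\rho(s)\to0$ as $s\to0$. Under $({\rm H}_\alpha)$ we have $\bar\rho(s)\le Cs^{(\gamma-1)/2}$, uniformly in $\eta,\nu,\bar x_0$.

For $K>0$, let $w$ solve
$$\cL w+\tilde H(s,\x,w,D_{x_0}w,\pi_KD_mw)=0,\qquad w(T,\cdot)=G,$$
where $\pi_K$ is the projection onto the ball of radius $K$. This equation is of the form (\ref{pde}), and $|w|\le C_0$ by comparison. Let $\Lambda(s)$ be the Lipschitz constant of $w(s,\cdot)$ in $m$. We shall show that $\Lambda\le K$ for a suitable $K$ which does not depend on $\sigma$.

By Lemma \ref{ham}, $|D_m\tilde H|\le C\bar\rho(s)(1+\Pi)(1+|p|)$, where $\Pi$ is evaluated at $q=\e\chi p$. For $|p|\le K$, (\ref{heat}) shows that $\Pi^2$ is $C_Ks^{-1/2}$-Lipschitz in $m$. Let $\x'=\x+(0,h)$, and let $\Pi'$ be the value of $\Pi$ at $\x'$. Integrating along the segment from $\x$ to $\x'$, we get
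\begin{equation}\label{incr}
|\tilde H(s,\x',y,z,p)-\tilde H(s,\x,y,z,p)|\le C|h|\bar\rho(s)(1+\Pi')(1+|p|)+C_K|h|^{3/2}s^{-3/4}.
\end{equation}
The left-hand side is also at most $C_K|h|s^{-1/2}$.

\underline{Step 2}: an a priori bound. Suppose that $\Lambda\le K$ on $[t,T]$. Start $\Xi$ from $\x$ at time $t$, with $d\Xi=(dW^0,\sigma\,dB)$, and put $\Xi'=\Xi+(0,h)$. Let $(Y,z,p)$ be the value of $(w,D_{x_0}w,D_mw)$ at $(s,\Xi_s)$, and let $(Y',z',p')$ be its value at $(s,\Xi'_s)$. Let $a'$ and $\Pi'$ be evaluated at $(s,\Xi'_s,Y,z,\e\chi(\Xi'_s)p)$. By (\ref{H2}),
$$\tilde H(s,\Xi',Y',z',p')-\tilde H(s,\Xi',Y,z,p)\le L|Y'-Y|+\vartheta\cdot(z'-z)+\e\chi(\Xi')a'\cdot(p'-p),$$
with $|\vartheta|\le C(1+\Pi')$. Let $Q$ be the measure under which $\Xi$ has the bounded drift $(\vartheta,\e\chi(\Xi')a')$. From (\ref{lin}) and (\ref{incr}) we obtain
\begin{equation}\label{diff}
w(t,\x')-w(t,\x)\le C|h|\Big(1+E^Q\int_t^T\bar\rho(s)(1+\Pi'_s)(1+\Lambda(s))\,ds\Big)+C_K|h|^{3/2}.
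\end{equation}

We next bound $\Pi'$ in $L^2$ under $Q$. By (\ref{H1}) and Young's inequality, the negative of the $Q$-drift of $Y$ is
$$\tilde H(s,\Xi,Y,z,p)-\vartheta\cdot z-\e\chi(\Xi')a'\cdot p\ \ge\ \tfrac c2\Pi'^2-C_3(1+|z|^2)-C_K|h|s^{-1/2}.$$
Apply It\^o's formula to $e^{-2C_3Y}$. The second order term absorbs $C_3|z|^2$, and $|Y|\le C_0$. Therefore
$$E^Q\int_t^T\Pi_s'^2\,ds\le C+C_K|h|.$$

In (\ref{diff}) we use either this bound and the Cauchy--Schwarz inequality, or the bound $\Pi'\le C\Lambda$. Dividing by $|h|$ and letting $h\to0$, we get
$$(1+\Lambda(t))^2\le C+C\int_t^T\bar\rho^2(1+\Lambda)^2ds,\qquad \Lambda(t)\le C+C\int_t^T\bar\rho\,(1+\Lambda)^2ds .$$
These inequalities also hold with $t$ replaced by any later time. The first one and Gronwall's lemma give, for $s\ge t$,
$$(1+\Lambda(s))^2\le C\exp\Big(C\int_s^T\bar\rho^2\,dr\Big)\le C's^{-1/4},$$
because $\bar\rho(r)^2=o(1/r)$. The second one then gives
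$$\Lambda\le\Lambda_*:=C+CC'\int_0^Ts^{-3/4}ds\qquad\mbox{on }[t,T].$$
The number $\Lambda_*$ does not depend on $t,K,\sigma$, and we may assume that $\Lambda_*\ge L$. Under $({\rm H}_\alpha)$ we have $\Lambda_*\le C$.

Now take $K=2\Lambda_*+1$. The truncated Hamiltonian is $C_Ks^{-1/2}$-Lipschitz in $m$, so (\ref{lin}) gives
$$\Lambda(t)\le e^{L(t'-t)}\big(\Lambda(t')+C_K\sqrt{t'-t}\big),\qquad t<t'.$$
Thus, if $\Lambda\le\Lambda_*$ on $[t',T]$, then $\Lambda\le K$ on an interval which is longer by a fixed amount. By the a priori bound, $\Lambda\le\Lambda_*$ on this longer interval. Starting from $\Lambda(T)\le L$, we conclude that $\Lambda\le\Lambda_*$ on $[0,T]$, so the truncation is inactive. Finally, Duhamel's formula and (\ref{heat}) in the variable $x_0$ give $|D_{x_0}w|\le C(1+K^2)$.

\underline{Step 3}: the barriers. With constants $\kappa$ and $A\ge e^{\kappa C_0}$ to be chosen, put
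$$\Psi=e^{(L+2)(T-s)}(\psi+A),\qquad w^\pm=w\pm\eta(\Psi-e^{-\kappa w}),\qquad \theta=\eta\kappa e^{-\kappa w}.$$
Then $\psi\le\Psi-e^{-\kappa w}\le\Psi$, which gives i) and iii).

To prove ii), write $z=D_{x_0}w$ and $q=\e D_mw$. Let $H$ and $H^\pm$ be the values of the Hamiltonian at $(w,z,q)$ and at $\Theta^\pm$. On $\cO$ we have $\cL w=-H$ and $Dw^\pm=(1\pm\theta)Dw\pm\eta D\Psi$, and
\begin{equation}\label{Lw}
\pm\cL w^\pm\le\mp(1\pm\theta)H-\tfrac12\kappa\theta|z|^2-(L+2)\eta\Psi+C\eta .
\end{equation}
We claim that, if $\theta\le\frac12$,
\begin{equation}\label{gain}
\pm\big(H^\pm-(1\pm\theta)H\big)\le L\eta\Psi-\theta(c\Pi^2-C)+C(1+\Pi)(\theta|z|+\eta).
\end{equation}
Here $\Pi$ is evaluated at $q$ for the upper sign and at $q^-$ for the lower sign.

For the upper sign, apply (\ref{H2}) with base point $(w,z,q)$. Since $q^+-q=\theta q+\eta\e D_m\Psi$, the term $-\theta(H-a\cdot q)$ appears, and we bound it by (\ref{H1}).

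For the lower sign, apply (\ref{H2}) with base point $\Theta^-$ and multiply by $1-\theta$. Since $(1-\theta)(q-q^-)=\theta q^-+\eta\e D_m\Psi$, the term $-\theta(H^--a\cdot q^-)$ appears, where $a$ is now evaluated at $\Theta^-$. We bound it by (\ref{H1}) again.

By Young's inequality, the right-hand side of (\ref{gain}) is at most
$$L\eta\Psi+C_4\theta|z|^2+C(\theta+\eta+\eta^2/\theta),$$
with constants independent of $\kappa$ and $A$. Choose $\kappa=2C_4$. Then $\theta/\eta$ lies between two positive constants, and we choose $\eta_0$ so that $\theta\le\frac12$. Adding (\ref{Lw}) and (\ref{gain}), we get
$$\pm(\cL w^\pm+H^\pm)\le\eta(C-2\Psi).$$
This is at most $-\eta\psi$ once $A$ is large enough.
\end{proof}

\subsection{Appendix 4}

\begin{proof}[Proof of Lemma \ref{corr}]
\underline{Step 1}: construction. Let $\pi=(y,z,u,q)$ range over a closed ball of radius $C_\Gamma$. We take it large enough to contain the maximizers $u$ in $\cH$ for all measures and all $|y|,|z|,|q|\le\Gamma$. For $\x\in\R^{2d}$ put
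$$h_{\x,\pi}(x_1)=\phi\big(x_0,x_1+m,y,z,u,\beta(x_0,x_1+m)^\top q\big).$$
These functions are jointly continuous and bounded by $C_\Gamma$. Define
$$\cE_s=\sup_{\x,\pi}\Big(\Big|\frac1N\sum_{\ell=1}^Nh_{\x,\pi}(\tilde X^\ell_s)-\int h_{\x,\pi}\,d\mu_s\Big|-\eta\psi(\x)\Big)^+ .$$
Define $\cE^\Phi$ in the same way at $s=T$, with $\Phi(x_0,x_1+m)$ in place of $h_{\x,\pi}(x_1)$. Put
$$R_s=E\Big[e^{L(T-s)}\cE^\Phi+\int_s^Te^{L(r-s)}\Big(\cE_r+\delta+\frac\eta N\sum_{\ell=1}^N\zeta(\tilde X^\ell_r)\Big)dr\ \Big|\ \mathcal F^N_s\Big].$$
Choosing $\x=\Xi_s$ in the suprema gives i).

\underline{Step 2}: the integrands. The variable $R_s$ is a function of $(s,W^1_s,\dots,W^N_s)$, and $R^i_s$ is its gradient in $W^i_s$. The $\tilde X^\ell$ do not change when the same vector is added to all the $W^i$. Hence $\sum_iR^i_s=0$.

Now add a vector $b$ to $W^i_r$ alone. Then each $\tilde X^\ell_r$ with $\ell\ne i$ moves by $-b/N$, and we compensate for this by replacing $m$ with $m+b/N$ in the supremum. The empirical average then changes by at most $C_\Gamma/N$. The integral changes by at most $C_\Gamma|b|/(N\sqrt r)$, by (\ref{heat}), and $\psi$ changes by at most $|b|/N$. So $\cE_r$ changes by at most $C_\Gamma(1+|b|/\sqrt r)/N$.

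By the Gaussian formula in the $i$-th variable, the gradient of $E[\cE_r|\mathcal F^N_s]$ in $W^i_s$ is therefore at most $C_\Gamma/(N\sqrt{r-s})$, which is integrable in $r$. The variables $\cE^\Phi$ and $\frac\eta N\sum_\ell\zeta(\tilde X^\ell_r)$ are $C/N$-Lipschitz in $W^i$. This proves ii).

\underline{Step 3}: the size of $R$. By Doob's inequality,
$$\Big\|\sup_sR_s\Big\|_p\le C_p(\delta+\eta)+o_N,\qquad o_N:=C_p\Big(\|\cE^\Phi\|_p+\int_0^T\|\cE_s\|_p\,ds\Big).$$
We estimate $\cE_s$. The same argument applies to $\cE^\Phi$.

Replace $m$ by $m+M_s$ in the supremum, so that $\tilde X^\ell_s$ becomes $X^\ell_s$. By (\ref{heat}) this costs at most $C_\Gamma|M_s|/\sqrt s$. Again by (\ref{heat}), the bias $\int\mathsf P_sh_{\x,\pi}\,d(\nu^N-\nu)$ is at most $C_\Gamma\dd(\nu^N,\nu)/\sqrt s$. Thus
$$\|\cE_s\|_p\le C_{\Gamma,p}\big(N^{-1/2}+s^{-1/2}\dd(\nu^N,\nu)\big)+\|\cE'_s\|_p,\qquad \cE'_s=\sup_{\x,\pi}\big(|S(\x,\pi)|-\eta\psi(\x)\big)^+,$$
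where
$$S(\x,\pi)=\frac1N\sum_{\ell=1}^N\big(h_{\x,\pi}(X^\ell_s)-Eh_{\x,\pi}(X^\ell_s)\big)$$
is an average of independent, bounded, centered variables.

Suppose first that $\eta$ is fixed and $\nu^N\to\nu$. Since $|S|\le C_\Gamma$, only a compact set of parameters matters. Let $\epsilon>0$. By tightness there is a compact set of mass at least $1-\epsilon$ under all the measures $E\nu^N_s$. On this set, each of the relevant functions $h_{\x,\pi}$ is within $\epsilon$ of a member of a fixed finite subfamily. Hence $E\cE'_s\le C_\Gamma\epsilon+C_\epsilon N^{-1/2}$. Since $\cE'_s$ is bounded, dominated convergence gives $o_N\to0$.

Suppose now that $({\rm H}_\alpha)$ holds and $\eta=\eta_0N^{-1/2}$. Then $(\x,\pi)\mapsto h_{\x,\pi}$ is $\gamma$-H\"older for the supremum norm, with constant $C$. For every $n\ge2$, the Marcinkiewicz--Zygmund inequality gives
$$\|S(\x,\pi)\|_n\le C_nN^{-1/2},\qquad \|S(\x,\pi)-S(\x',\pi')\|_n\le C_nN^{-1/2}|(\x,\pi)-(\x',\pi')|^\gamma .$$
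For $j\in\mathbb Z^{2d}$, let $S_j$ be the supremum of $|S|$ over all $\pi$ and all $\x$ in the unit cube centered at $(\bar x_0,0)+j$. For large $n$, Kolmogorov's continuity theorem gives $\|S_j\|_n\le C_nN^{-1/2}$, uniformly in $j$. Taking also $n>p+2d$, we obtain
$$E(\cE'_s)^p\le\sum_{j\in\mathbb Z^{2d}}\frac{ES_j^n}{(c\eta(1+|j|))^{n-p}}\le C_pN^{-n/2}\eta^{p-n}\le C_pN^{-p/2}.$$
This proves iii).
\end{proof}

\end{document}
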